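\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Growth rates of Hopf bifurcations in arbitrary homogeneous feed-forward networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rink and Sanders \cite{RS} showed that Hopf bifurcations in feed-forward chains of planar cells generate amplitudes $\sim|\lambda|^{\frac12},\sim|\lambda|^{\frac16},\sim|\lambda|^{\frac1{18}}$, etc. We treat all homogeneous feed-forward networks, with cells of any dimension, and all solutions that stay near the bifurcation point. The amplitude of a cell is at most of order $|\lambda|^{1/(2\cdot3^{d-1})}$, where $d$ is the largest number of critical cells on a path leading to it. Under a parity condition on the self-loops, this bound is generically attained by periodic solutions, for which we prove uniqueness and determine stability. The parity condition cannot be omitted: in a network with five cells, different open sets of response functions give different growth rates.
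\end{abstract}

\section{Introduction}\label{sec:intro}
We study the local dynamics of differential equations of the form
\begin{equation}\label{network}
\dot x_p=f(x_{\sigma_0(p)},x_{\sigma_1(p)},\ldots,x_{\sigma_m(p)};\lambda),\qquad p\in P.
\end{equation}
Here $P$ is a finite set of cells, $\sigma_0={\rm id},\sigma_1,\ldots,\sigma_m$ are maps from $P$ to $P$, the states $x_p$ lie in a finite dimensional real vector space $V$, and $f$ is smooth with $f(0;\lambda)=0$. We draw an arrow $q\to p$ if $q=\sigma_j(p)\neq p$ for some $j$, and call $q$ {\it upstream} of $p$ if a path of one or more arrows leads from $q$ to $p$. The network is assumed to be {\it feed-forward}: no cell is upstream of itself.

Let $\fa_j:=D_jf(0;0)$. For a suitable ordering of the cells, the linearization of (\ref{network}) at $(x;\lambda)=(0;0)$ is block triangular, with diagonal blocks
$$A_p:=\sum_{j\in L_p}\fa_j,\qquad L_p:=\{j\,|\,\sigma_j(p)=p\}.$$
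Cells with the same {\it loop type} $L_p$ thus have the same eigenvalues, whereas the blocks of two different loop types can be perturbed independently. At a generic Hopf point, the imaginary eigenvalues therefore belong to a single loop type $L$. The cells of this type are called {\it critical}. When its inputs are zero, each of them undergoes the same ordinary Hopf bifurcation. We assume that this bifurcation is nondegenerate, and that it creates a cycle for $\lambda>0$, of frequency $\omega(\lambda)$.

A {\it seed set} is a nonempty set $S$ of critical cells, none of which is upstream of another. We write $P_S$ for the set of cells that can be reached from $S$, including $S$ itself. The {\it depth} $d(p)$ of $p\in P_S$ is the largest number of critical cells on a path from $S$ to $p$, endpoints included. A path that realizes this number is {\it maximal}. Finally, a cell $q$ is {\it inverting} if $L_q\supsetneq L$, and $S$ is {\it coherent} if for each $p\in P_S$ the number of inverting cells has the same parity on all maximal paths to $p$. For instance, every seed set is coherent if $L_p=\{0\}$ for all cells that receive an arrow.

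We call a solution {\it small} if it remains for all $t\in\R$ in a fixed small neighborhood of the origin. Our main result can then be summarized as follows.

\begin{theorem}\label{mainthm}
Let {\rm (\ref{network})} be a feed-forward network at a nondegenerate Hopf point, let $S$ be a seed set, and put $\kappa_d:=\frac12\frac1{3^{d-1}}$.
\begin{itemize}
\item[1.] Every small solution that vanishes outside $P_S$ satisfies $x_p=\OO(\lambda^{\kappa_{d(p)}})$ for all $p\in P_S$.
\item[2.] Let $S$ be coherent and $f$ generic. For almost every choice of phases for the cells in $S$, and all sufficiently small $\lambda>0$, exactly one of these solutions has the cells in $S$ on the Hopf cycle with the chosen phases. It is periodic with frequency $\omega(\lambda)$, and each cell $p\in P_S$ has amplitude $\sim\lambda^{\kappa_{d(p)}}$.
\end{itemize}
\end{theorem}

The precise version, Theorem \ref{mainthm2}, gives the coefficient of $\lambda^{\kappa_{d(p)}}$ in every small solution of every feed-forward network, coherent or not. It also describes the stability of the periodic solutions and the fate of the solutions that stay near the origin in forward time.

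One would like to drop the words ``almost'' and ``coherent'' from Theorem \ref{mainthm}. Neither can be dropped. For the first, see Example \ref{threeseeds}. For the second, consider the network
\begin{equation}\label{five}
\begin{array}{lll}
\dot x_0&=&f(x_0,x_0,x_0;\lambda),\\
\dot x_1&=&f(x_1,x_0,x_0;\lambda),\\
\dot x_2&=&f(x_2,x_2,x_1;\lambda),\\
\dot x_3&=&f(x_3,x_2,x_1;\lambda),\\
\dot x_4&=&f(x_4,x_3,x_1;\lambda),
\end{array}
\end{equation}
with critical cells $1,3,4$ and $S=\{1\}$. Counting critical cells predicts that $x_4\sim\lambda^{\frac1{18}}$. Theorem \ref{counter} shows that this never happens. Instead, $x_4=\OO(\lambda^{\frac12})$ for one open set of response functions, while for another an invariant torus is born that drives $x_4$ to amplitude of order $\lambda^{\frac16}$. Hence no formula in terms of the network, its critical cells and $S$ can give the generic growth rates in all feed-forward networks.

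The growth rate $|\lambda|^{\frac16}$ was discovered in a chain of three cells \cite{GNS}, \cite{GS}, and proved to be generic there in \cite{EG} and \cite{GP}. The work closest to ours is that of Rink and Sanders \cite{RS}. They used normal forms of semigroup networks to construct hyperbolic branches with exponents $\kappa_1,\ldots,\kappa_n$ in the chain
\begin{equation}\label{chain}
P=\{0,\ldots,n\},\qquad \sigma_j(p)=\max\{p-j,0\}\quad(0\le j\le n),
\end{equation}
with $V=\R^2$. Corollary \ref{chaincor} gives these branches in any dimension and under a weaker condition on the coupling. It also shows that there are no other small periodic solutions, and that every solution staying near the origin converges to the origin or to one of them. Later studies of Hopf bifurcation in chains include \cite{LP} and, for two unequal cells, \cite{ACPQS}.

For general feed-forward networks, von der Gracht, Nijholt and Rink \cite{GNR}, \cite{GNR2} investigated {\it steady state} bifurcations. We take from them the use of loop types and critical cells, and the idea of counting critical cells along paths. The sets $P\setminus P_S$ play the role of their root subnetworks. We know of no earlier Hopf theorem in this generality. The view of a cell as a forced oscillator goes back to \cite{GP} and \cite{ZG}, and the cubic amplitude equation below, with its linearization, appears in \cite{GS} and \cite{RS}. The word ``coherent'' is borrowed from \cite{MA}.

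We proceed as follows. Section \ref{sec:recursion} states the hypotheses and introduces a recursion for the leading coefficients, with two illustrations. In Section \ref{sec:field} we decide by an algebraic argument when these coefficients are generically nonzero. Section \ref{sec:cell} is devoted to a single cell with a prescribed input. In Section \ref{sec:network} we assemble the cells and prove Theorem \ref{mainthm}. Network (\ref{five}) is analyzed in Section \ref{sec:five}.

\section{An amplitude recursion}\label{sec:recursion}
Let $g(x;\lambda)$ be the function obtained from $f$ by inserting $x$ in the slots $j\in L$ and $0$ in the others. Thus $\dot x=g(x;\lambda)$ governs a critical cell with zero input. We put $A:=D_xg(0;0)$. By a {\it nondegenerate Hopf point} we mean the following:
\begin{itemize}
\item[H1.] $A_p$ is hyperbolic whenever $L_p\neq L$.
\item[H2.] $A$ has simple eigenvalues $\pm i\omega_0$, with $\omega_0>0$, and no other eigenvalues on the imaginary axis. The eigenvalue $i\omega_0+\alpha\lambda+\OO(\lambda^2)$ of $D_xg(0;\lambda)$ has $\re\alpha\neq0$.
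\item[H3.] The coefficient $C$ in (\ref{nf}) below has $\re C\neq0$.
\end{itemize}
To define $C$, choose a vector $v$ in the complexification $V_\C$ and a linear form $\ell$ on $V_\C$ with $Av=i\omega_0v$, $\ell A=i\omega_0\ell$ and $\ell v=1$. Let $B$ be the restriction of $A$ to $E:=V\cap\ker\ell$. It is hyperbolic. The standard normal form procedure \cite{Kuz} provides smooth local coordinates $(z,w)\in\C\times E$, with $x=2\re(zv)+w+\OO(|x|^2)$, in which $\dot x=g(x;0)$ reads
\begin{equation}\label{nf}
\dot z=i\omega_0z+C|z|^2z+\OO(|z|^4+|x||w|),\qquad \dot w=Bw+\OO(|z|^3+|x||w|).
\end{equation}
Replacing $\lambda$ by $-\lambda$ if necessary, we assume $\re\alpha\cdot\re C<0$, and we put $r:=\sqrt{-\re\alpha/\re C}$. We write $\T=\R/2\pi\mathbb Z$ and call a matrix {\it stable} if all its eigenvalues have negative real part. A solution is small if $|x_p(t)|\le\delta$ for all $p$ and all $t\in\R$, where $\delta>0$ is sufficiently small and independent of $\lambda$.

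We use the classical Hopf theorem in the following form, see \cite{GSch}, \cite{Kuz}. For small $\lambda\le0$, the only small solution of $\dot x=g(x;\lambda)$ is $0$. For small $\lambda>0$, the small solutions are $0$, a hyperbolic cycle, and orbits connecting these two, all in the same direction. The cycle is attracting if and only if $\re C<0$ and $B$ is stable. It is given by $\Gamma_\lambda(\omega(\lambda)t)$, where $\omega(\lambda)=\omega_0+\OO(\lambda)$ is smooth and $\lambda^{-\frac12}\Gamma_\lambda(s)$ is a smooth function of $s\in\T$ and $\lambda^{\frac12}$ that equals $2\re(re^{is}v)$ at $\lambda=0$.

For each $b\in\C$, the equation $C|z|^2z+b=0$ has exactly one solution, namely
$$\Psi(b):=-(b/C)\,|b/C|^{-\frac23},\qquad \Psi(0):=0.$$

\begin{definition}\label{profile}
Let $S$ be a seed set. For $p\in P_S\setminus S$, consider the slots $j\notin L_p$ with $\sigma_j(p)\in P_S$, and let $I_p$ consist of those for which $d(\sigma_j(p))$ is largest. For $\zeta\in\C^S$ we define $u_p=u_p(\zeta)\in V_\C$ recursively: $u_q:=\zeta_qv$ for $q\in S$, and for $p\in P_S\setminus S$,
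$$h_p:=\sum_{j\in I_p}\fa_ju_{\sigma_j(p)},\qquad
u_p:=\begin{cases}\Psi(\ell h_p)\,v&\mbox{if $p$ is critical},\\ (i\omega_0-A_p)^{-1}h_p&\mbox{otherwise}.\end{cases}$$
A phase vector $\theta\in\T^S$ is {\it regular} if $u_p(re^{i\theta})\neq0$ for all $p\in P_S$. Here $re^{i\theta}:=(re^{i\theta_q})_{q\in S}$.
\end{definition}

The $u_p$ are continuous and satisfy $u_p(e^{is}\zeta)=e^{is}u_p(\zeta)$. For $j\in I_p$, the difference $d(p)-d(\sigma_j(p))$ is $1$ if $p$ is critical and $0$ otherwise. We abbreviate $\beta_j:=\ell\fa_jv$.

\begin{example}\label{chainex}
In the chain (\ref{chain}) with $L=\{0\}$, the seed sets are the singletons $\{q\}$ with $q\ge1$. For $p>q$ we have $d(p)=p-q+1$ and $I_p=\{1\}$. Hence $u_p(r)=z_pv$ with
$$|z_p|=|\beta_1/C|^{(1-3^{q-p})/2}\;r^{3^{q-p}}.$$
For $q<n$, the phases are thus regular precisely when $\beta_1\neq0$. If $\dim V=2$, then ${\rm tr}\,\fa_1=2\re\beta_1$, so this is weaker than the condition ${\rm tr}\,\fa_1\neq0$ of \cite{RS}.
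\end{example}

\begin{example}\label{threeseeds}
Let $\dot x_q=f(x_q,x_0,x_0,x_0;\lambda)$ for $q=0,1,2,3$, and $\dot x_4=f(x_4,x_1,x_2,x_3;\lambda)$. With $L=\{0\}$, the seed set $\{1,2,3\}$ is coherent and
$$u_4=\Psi(\beta_1\zeta_1+\beta_2\zeta_2+\beta_3\zeta_3)v.$$
Irregular phases exist under the open condition that the $|\beta_j|$ are the sides of a triangle. At such phases uniqueness and periodicity may fail too. Indeed, let $V=\C$ and
$$f=(i+\lambda-|X_0|^2+i|X_1|^2)X_0-X_1-X_2-X_3.$$
Then $x_0=0$ and $x_q=\sqrt\lambda\,e^{i(t+2\pi q/3)}$, $q=1,2,3$, are completed to a solution both by $x_4=0$ and by $x_4=\sqrt\lambda\,e^{i(1+\lambda)t}$.
\end{example}

\section{A field of cube roots}\label{sec:field}
The same matrices $\fa_j$ occur at every step of Definition \ref{profile}, so the terms of $h_p$ cannot be varied independently. Moreover, $\Psi$ is not analytic at $0$, and so it is not clear that $u_p$ cannot vanish on one open set of parameters and be nonzero on another. We exclude this by using the uniqueness of real cube roots.

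Let $\mathcal R$ be the ring of real functions on $\R^k$ that are defined outside a proper algebraic subset, where two functions are identified if they agree outside such a subset. It contains the field of rational functions.

\begin{lemma}\label{cuberoot}
If $\mathcal F\subset\mathcal R$ is a subfield and $\phi\in\mathcal F$, then the ring $\mathcal F[\sqrt[3]\phi]\subset\mathcal R$ is a field as well.
\end{lemma}
\begin{proof}
If $X^3-\phi$ has a root $\psi\in\mathcal F$, then $\sqrt[3]\phi=\psi$, because a real number has only one real cube root. Otherwise $X^3-\phi$ is irreducible over $\mathcal F$. Then $\mathcal F[\sqrt[3]\phi]$ is a nonzero homomorphic image of the field $\mathcal F[X]/(X^3-\phi)$, and so it is a field.
\end{proof}

We now vary $\fa=(\fa_1,\ldots,\fa_m)\in\mathfrak{gl}(V)^m$ by adding linear terms to $f$, always taking $\fa_0:=A-\sum_{j\in L\setminus\{0\}}\fa_j$. This leaves $g$ unchanged. Let $\mathcal A$ be the set of $\fa$ for which $i\omega_0-A_p$ is invertible for all noncritical $p$. Its complement is a proper algebraic set, and $u_p$ is defined and continuous on $\mathcal A\times\C^S$.

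\begin{theorem}\label{generic}
Let $S$ be a seed set.
\begin{itemize}
\item[1.] For each $\fa\in\mathcal A$, the set of regular phases is either empty, or open and of full measure. If $|S|=1$, it is empty or all of $\T$.
\item[2.] Either no $\fa\in\mathcal A$ has a regular phase, or every $\fa$ outside a proper algebraic set has one.
\item[3.] If $S$ is coherent, then the second alternative in {\rm 2} holds.
\end{itemize}
\end{theorem}
\begin{proof}
Write $e^{i\theta_q}=(1+it_q)/(1-it_q)$ and view the $u_p(re^{i\theta})$ as functions of the real variables $(\fa,t)$. We claim that the real and imaginary parts of all their coordinates lie in one subfield of $\mathcal R$. For the cells in $S$ they are rational. The formation of $h_p$ and of $(i\omega_0-A_p)^{-1}h_p$ uses only field operations. If the real and imaginary parts of $b=\ell h_p$ lie in a subfield $\mathcal F$, then either $\phi:=|b/C|^2$ is zero in $\mathcal F$, in which case $\Psi(b)$ is zero too, or $\Psi(b)=-(b/C)/\sqrt[3]\phi$. So the claim follows by induction from Lemma \ref{cuberoot}.

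Consequently, $\prod_{p\in P_S}|u_p(re^{i\theta})|^2$ is zero or invertible in $\mathcal R$. In the first case it vanishes on all of $\mathcal A\times\T^S$, by continuity. In the second case it is nonzero wherever a certain nonzero polynomial $\Pi(\fa,t)$ is nonzero. As the $\fa$ with $\Pi(\fa,\cdot)\equiv0$ form a proper algebraic set, this proves 2. The same argument with $\fa$ fixed, together with $u_p(e^{is}\zeta)=e^{is}u_p(\zeta)$, proves 1.

For 3, one example now suffices. Take $\fa_j=\beta_j\,{\rm id}_V$ for $j\ge1$, with $\beta_j=m\tau$ if $j\in L$ and $\beta_j=\tau$ if $j\notin L$, where $\tau>0$. Then
$$A_p=A-\gamma_p\,{\rm id}_V\quad\mbox{with}\quad\gamma_p:=\sum_{j\in L\setminus L_p}\beta_j-\sum_{j\in L_p\setminus L}\beta_j.$$
If $p$ is inverting, then $\gamma_p<0$. For any other noncritical $p$, the set $L\setminus L_p$ is nonempty, and so $\gamma_p\ge m\tau-(m-1)\tau>0$. For all but finitely many $\tau$ we thus have $\fa\in\mathcal A$, and $(i\omega_0-A_p)^{-1}v=\gamma_p^{-1}v$.

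Let $\nu(p)$ be the parity of the number of inverting cells on a maximal path to $p$. Put $c_1:=r$ and $c_{d+1}:=\Psi(c_d)\neq0$. We show by induction that, for $\theta=0$, the vector $u_p$ is a positive multiple of $(-1)^{\nu(p)}c_{d(p)}v$. This holds on $S$. For $j\in I_p$, a maximal path to $\sigma_j(p)$ extends to a maximal path to $p$. By coherence, $\nu(\sigma_j(p))$ is therefore the same for all $j\in I_p$, and the terms of $h_p$ are positive multiples of each other. The induction step now follows from the sign of $\gamma_p$ if $p$ is noncritical, and from $\Psi(sb)=\sqrt[3]s\,\Psi(b)$ for real $s$ if $p$ is critical. Hence $\theta=0$ is regular.
\end{proof}

\begin{remark}\label{opendense}
The existence of a regular phase is an open condition on the $3$-jet of $f$, and so is H1. For coherent $S$, almost all phases are therefore regular for an open and dense subset of the response functions satisfying H1--H3. This is the meaning of ``generic'' in Theorem \ref{mainthm}.
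\end{remark}

\section{A forced cell}\label{sec:cell}
Once the cells upstream of $p$ are known, $x=x_p$ satisfies an equation
\begin{equation}\label{cell}
\dot x=F(x,y(t);\lambda),\qquad y=(x_{\sigma_j(p)})_{j\notin L_p}.
\end{equation}
In this section $y$ is an arbitrary bounded continuous input. We write $Dy:=\sum_{j\notin L_p}\fa_jy_j$, denote the supremum over $t\in\R$ by $\|\cdot\|$, and let $K$ stand for constants independent of $\lambda$ and $y$. If $p$ is critical, then in the coordinates of (\ref{nf}) equation (\ref{cell}) becomes
\begin{equation}\label{nfforced}
\begin{array}{l}
\dot z=i\omega_0z+C|z|^2z+\ell Dy+\OO\big(|z|^4+|x||w|+|\lambda||x|+|y|(|x|+|y|+|\lambda|)\big),\\[1mm]
\dot w=Bw+\OO\big(|z|^3+|x||w|+|\lambda||x|+|y|\big),
\end{array}
\end{equation}
with smooth remainders.

\begin{lemma}\label{apriori}
Let $\|y\|,|\lambda|\le\delta$. Every small solution of {\rm (\ref{cell})} satisfies $\|x\|\le K\|y\|$ if $p$ is noncritical, and $\|z\|^3+\|w\|\le K(|\lambda|^{\frac32}+\|y\|)$ if $p$ is critical.
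\end{lemma}
\begin{proof}
As $B$ is hyperbolic, a bounded solution of $\dot w=Bw+h(t)$ is the convolution of $h$ with an exponentially decaying Green's function, and so $\|w\|\le K\|h\|$. The same holds for $A_p$ if $p$ is noncritical. It gives $\|x\|\le K\|y\|+K\delta\|x\|$, which proves the first claim.

In the critical case, put $M:=\|z\|+\|w\|$ and $\mu:=|\lambda|M+\|y\|$. The second equation of (\ref{nfforced}) gives $\|w\|\le K(M^3+M\|w\|+\mu)$, and hence $\|w\|\le K(M^3+\mu)$. The first then gives
$$\tfrac12\tfrac{d}{dt}|z|^2=\re C\,|z|^4+|z|\,\OO(M^4+\mu).$$
There are times $t_k$ at which $|z|\to\|z\|$ and $\frac d{dt}|z|^2\to0$, for instance maximizers of $|z(t)|^2-\frac1k\sqrt{1+t^2}$. Therefore $\|z\|^3\le K(M^4+\mu)$. Since $\|w\|^3\le M^2\|w\|$, we find $M^3\le K(M^4+\mu)$, and so $M^3\le K\mu$ for small $\delta$. By Young's inequality, $M^3+\mu\le K(|\lambda|^{\frac32}+\|y\|)$.
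\end{proof}

\begin{lemma}\label{degree}
If $\lambda>0$ and $\|y\|$ are small enough and $y$ has period $T=2\pi/\omega(\lambda)$, then {\rm (\ref{cell})} has a small solution of period $T$.
\end{lemma}
\begin{proof}
Choose $\rho>0$ such that, for small $\|y\|+|\lambda|$, solutions starting in the ball $|x|\le\rho$ satisfy $|x(t)|\le\delta$ on $[0,T]$. A fixed point of the period map $\Phi$ in this ball yields a small solution. By Lemma \ref{apriori}, it does not lie on the boundary if $\|y\|+|\lambda|$ is small enough. Keeping $T$ fixed, deform $y$ linearly to $0$, and then $\lambda$ to a small negative value. This preserves the Brouwer degree of ${\rm id}-\Phi$ on the ball. At the end, the only fixed point is the hyperbolic equilibrium $0$. So the degree is $\pm1$.
\end{proof}

From now on $\lambda>0$ and $\eps:=\lambda^{\kappa_d}$, where $d\ge1$, and $d\ge2$ if $p$ is critical. In the critical case we substitute $z=\eps Z$, $w=\eps^3W$ and $y=\eps^3Y$. Because $\lambda$ is then a power of $\eps^6$, Taylor's theorem turns (\ref{nfforced}) into
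\begin{equation}\label{scaled}
\begin{array}{l}
\dot Z=i\omega_0Z+\eps^2\big(C|Z|^2Z+\ell DY+\OO(\eps)\big),\\[1mm]
\dot W=BW+R(Z,Y)+\OO(\eps).
\end{array}
\end{equation}
Here $R$ is a real polynomial map, and each $\OO(\eps)$ is $\eps$ times a smooth function of $(Z,W,Y,\eps)$. If $Y=\OO(1)$, then $Z,W=\OO(1)$ along all small solutions, by Lemma \ref{apriori}.

The symbol $o(1)$ will refer to $\lambda\downarrow0$. It is always uniform in $t$ and over the family of functions under consideration.

\begin{definition}
A uniformly bounded family of complex vector functions $\eta(t)$, depending on $\lambda$, is {\it almost harmonic} if $\eta(t+s)=e^{i\omega_0s}\eta(t)+o(1)$, uniformly for $|s|\le\lambda^{-\frac12}$.
\end{definition}

\begin{proposition}\label{response}
Let $\eta$ be almost harmonic. Then the following holds for all small solutions of {\rm (\ref{cell})}.
\begin{itemize}
\item[1.] If $p$ is noncritical and $y=\eps(2\re\eta+o(1))$, then
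$$x=\eps\big(2\re\big((i\omega_0-A_p)^{-1}D\eta\big)+o(1)\big).$$
\item[2.] If $p$ is critical and $y=\eps^3(2\re\eta+o(1))$, then
$$x=\eps\big(2\re\big(\Psi(\ell D\eta)v\big)+o(1)\big).$$
\end{itemize}
\end{proposition}
\begin{proof}
In the first case, Lemma \ref{apriori} gives $\dot x=A_px+Dy+o(\eps)$. So $x(t)=\int\mathcal G(s)Dy(t-s)\,ds+o(\eps)$, with $\mathcal G$ the Green's function of $A_p$. The claim follows because $\mathcal G$ decays exponentially and $\int\mathcal G(s)e^{-i\omega_0s}ds=(i\omega_0-A_p)^{-1}$.

In the second case we must show that $Z=\Psi(\ell D\eta)+o(1)$. If not, then after translations in time there is a sequence of inputs and small solutions, with $\lambda\downarrow0$, along which $Z(0)-\Psi(\ell D\eta(0))$ stays away from $0$. We may assume that $\eta(0)\to\eta_0$. Put $b:=\ell D\eta_0$, $\tau:=\eps^2t$ and $U:=e^{-i\omega_0t}Z$. Since $\eps^{-2}\le\lambda^{-\frac13}$, we have on bounded $\tau$-intervals that
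$$\frac{dU}{d\tau}=C|U|^2U+b+e^{-2i\omega_0\tau/\eps^2}\ell D\overline{\eta}_0+o(1).$$
The integral of the oscillating term is $\OO(\eps^2)$. By the Arzel\`a--Ascoli theorem, a subsequence thus converges locally uniformly to a solution, bounded on $\R$, of
$$\frac{dU}{d\tau}=C|U|^2U+b=C\,\nabla H(U),\qquad H(U):=\tfrac14|U|^4+\re(\overline Ub/C).$$
Along this solution, $\frac{d}{d\tau}H=\re C\,|\nabla H|^2$. Both of its limit sets therefore consist of critical points of $H$, and the only critical point is $\Psi(b)$. The monotone function $H(U(\tau))$ then has equal limits at $\pm\infty$, whence $U\equiv\Psi(b)$. So $Z(0)\to\Psi(b)$ along the subsequence, a contradiction.
\end{proof}

Proposition \ref{response} allows $\ell D\eta$ to vanish. When it does not vanish and the input is periodic, more is true. We call $Y(s;\eps,\theta)$ a {\it smooth family} if $(\eps,\theta)\mapsto Y(\cdot\,;\eps,\theta)$ is a smooth map into the continuous functions on $\T$, for $\eps$ near $0$ and $\theta$ near a given compact set $\Theta\subset\T^S$.

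\begin{proposition}\label{unique}
Let $Y$ be a smooth family with $Y(s;0,\theta)=2\re(e^{is}\eta(\theta))$. If $p$ is noncritical, let $y=\eps Y(\omega(\lambda)t;\eps,\theta)$. If $p$ is critical, let $y=\eps^3Y(\omega(\lambda)t;\eps,\theta)$ and assume that $\ell D\eta\neq0$ on $\Theta$.

Then for small $\lambda>0$ and $\theta\in\Theta$, equation {\rm (\ref{cell})} has exactly one small solution. It equals $\eps X(\omega(\lambda)t;\eps,\theta)$ for a smooth family $X$, and none of its Floquet multipliers lies on the unit circle. All of them lie inside the circle if and only if $A_p$ is stable (for noncritical $p$), respectively $\re C<0$ and $B$ is stable (for critical $p$).
\end{proposition}
\begin{proof}
Let $p$ be critical, and put $\omega=\omega(\lambda)$ and $z_*:=\Psi(\ell D\eta)\neq0$. The derivative of $z\mapsto C|z|^2z$ at $z_*$ is the real linear map
$$J:\xi\mapsto2C|z_*|^2\xi+Cz_*^2\overline\xi,\qquad\det J=3|C|^2|z_*|^4,\quad{\rm tr}\,J=4|z_*|^2\re C.$$
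So $J$ is hyperbolic, and it is stable exactly when $\re C<0$.

To construct the solution, we put $s=\omega t$ and $Z=e^{is}(c+\eps^2U(s))$ in (\ref{scaled}). Here $c\in\C$, the functions $U$ and $W$ are $C^1$ on $\T$, and $U$ has mean zero. As $\omega-\omega_0=\OO(\eps^6)$, we obtain
$$\omega_0U'=C|c|^2c+e^{-is}\ell DY+\OO(\eps),\qquad\omega_0W'=BW+R(ce^{is},Y)+\OO(\eps).$$
This is a smooth equation for $(c,U,W)$, with values in the continuous functions on $\T$. At $\eps=0$, the mean of the first equation gives $c=z_*$, after which $U$ and $W$ are uniquely determined. The linearization is triangular, with diagonal entries $(c,U)\mapsto\omega_0U'-Jc$ and $W\mapsto\omega_0W'-BW$, both of which are invertible. The implicit function theorem thus provides the smooth family $X$.

By Proposition \ref{response}, every small solution has $Z=e^{i\omega t}(z_*+o(1))$, and it has $W=\OO(1)$. Write the difference of two of them as $(e^{i\omega t}\xi,\eps^{-\frac12}\chi)$. Averaging the Jacobian of (\ref{scaled}) over the segment between the two solutions gives a linear system of the form
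\begin{equation}\label{variational}
\dot\xi=\eps^2\big((J+o(1))\xi+\OO(\eps^{\frac12})\chi\big),\qquad\dot\chi=(B+\OO(\eps))\chi+\OO(\eps^{\frac12})\xi.
\end{equation}
The variational equation of the periodic solution has the same form. Because $J$ and $B$ are hyperbolic, there are quadratic forms $Q_1$ and $Q_2$, bounded for $\theta\in\Theta$, whose derivatives along $\dot\xi=J\xi$ and $\dot\chi=B\chi$ are at least $|\xi|^2$ and $|\chi|^2$. For small $\lambda$, the form $Q:=\eps^{-2}Q_1(\xi)+Q_2(\chi)$ then satisfies
$$\dot Q\ge\tfrac12(|\xi|^2+|\chi|^2)$$
along (\ref{variational}). A solution that is bounded on $\R$ is therefore square integrable, so the monotone function $Q$ tends to $0$ at both ends, and the solution vanishes. This proves uniqueness and excludes multipliers on the unit circle.

If $J$ and $B$ are stable, then $Q$ is negative definite and all solutions of (\ref{variational}) decay. Otherwise there is a nonzero initial value with $Q\ge0$, and its solution does not decay. This proves the stability criterion.

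For noncritical $p$, apply the implicit function theorem to $\omega_0X'=A_pX+DY+\OO(\eps)$. Differences of small solutions and variations obey $\dot\chi=(A_p+o(1))\chi$, and a quadratic form for $A_p$ finishes the proof as before.
\end{proof}

\section{Analysis of the network}\label{sec:network}
We can now state and prove the precise form of Theorem \ref{mainthm}. For a seed set $S$ and $\theta\in\T^S$, we say that a solution has {\it type} $(S,\theta)$ if
$$x_p\equiv0\ \mbox{ for }p\notin P_S\qquad\mbox{and}\qquad x_q(t)=\Gamma_\lambda(\omega(\lambda)t+\theta_q)\ \mbox{ for }q\in S.$$
Every arrow into $S$ or into $P\setminus P_S$ starts in $P\setminus P_S$. These formulas therefore do solve the equations of the cells concerned.

\begin{theorem}\label{mainthm2}
Let {\rm (\ref{network})} be a feed-forward network satisfying {\rm H1--H3}. For small $\lambda\le0$, its only small solution is $0$. For small $\lambda>0$, the following holds.
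\begin{itemize}
\item[1.] Asymptotics: every small solution vanishes outside $P_S$ for some seed set $S$. Uniformly over all small solutions that vanish outside $P_S$, the functions $\zeta_q:=\lambda^{-\frac12}\ell x_q$, $q\in S$, are bounded and
\begin{equation}\label{asymptotics}
x_p(t)=\lambda^{\kappa_{d(p)}}\big(2\re u_p(\zeta(t))+o(1)\big)\quad\mbox{for all }p\in P_S.
\end{equation}
\item[2.] Existence: for every $S$ and $\theta$ there is a small solution of type $(S,\theta)$ and period $2\pi/\omega(\lambda)$. Every nonzero small periodic solution has a type.
\item[3.] Uniqueness: let $\Theta\subset\T^S$ be a compact set of regular phases. There is a $\lambda_\Theta>0$ such that for $0<\lambda<\lambda_\Theta$ and $\theta\in\Theta$ there is only one small solution $x^{S,\theta}$ of type $(S,\theta)$. For $p\in P_S$ it is given by
$$x^{S,\theta}_p(t)=\lambda^{\kappa_{d(p)}}X_p(\omega(\lambda)t;\lambda^{\kappa_{d(p)}},\theta),$$
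where $X_p$ is a smooth family with $X_p(s;0,\theta)=2\re\big(e^{is}u_p(re^{i\theta})\big)\not\equiv0$.
\item[4.] Stability: $x^{S,\theta}$ has the Floquet multiplier $1$ with multiplicity $|S|$, and no other multiplier on the unit circle. All others lie inside the circle if and only if $\re C<0$, the matrix $B$ and all noncritical $A_p$ are stable, and $P_S$ contains every critical cell.
\item[5.] Convergence: let $x(t)$ be a solution with $|x_p(t)|\le\delta$ for all $p$ and $t\ge0$. Then either $x(t)\to0$ as $t\to\infty$, or there are $S$ and $\theta$ such that $x_p(t)\to0$ for $p\notin P_S$ and $x_q(t)-\Gamma_\lambda(\omega(\lambda)t+\theta_q)\to0$ for $q\in S$. If $\theta$ and $\lambda$ are as in {\rm 3}, then $x(t)-x^{S,\theta}(t)\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
Given a nonzero small solution, consider the cells that do not vanish identically, while all cells upstream of them do. These cells have zero input. By Lemma \ref{apriori} they are critical, so they form a seed set $S$, and the solution vanishes outside $P_S$. The Hopf theorem shows that $\lambda>0$, and that the cells in $S$ are on the cycle if the solution is periodic. This proves the claim for $\lambda\le0$, the first claim of 1 and the second claim of 2.

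Now let $S$ be any seed set, and let a small solution vanish outside $P_S$. For $q\in S$, Lemma \ref{apriori} gives $z=\OO(\lambda^{\frac12})$ and $w=\OO(\lambda^{\frac32})$. Hence
$$x_q=2\re(zv)+\OO(\lambda),\qquad\ell x_q=z+\OO(\lambda),\qquad\dot z=i\omega_0z+\OO(\lambda^{\frac32}).$$
So (\ref{asymptotics}) holds on $S$, and $\zeta$ is almost harmonic. Each $u_p(\zeta)$ is then almost harmonic too, because $u_p$ is continuous and commutes with rotations. Let $p\in P_S\setminus S$ and assume (\ref{asymptotics}) for the cells of $P_S$ upstream of $p$. Let $e$ be the common depth of the cells $\sigma_j(p)$ with $j\in I_p$. The input of $p$ is
$$y=\lambda^{\kappa_e}(2\re\eta+o(1)),\qquad\eta_j:=\begin{cases}u_{\sigma_j(p)}(\zeta)&\mbox{if }j\in I_p,\\0&\mbox{otherwise},\end{cases}$$
and $D\eta=h_p$. Moreover, $\kappa_e=3\kappa_{d(p)}$ if $p$ is critical, and $\kappa_e=\kappa_{d(p)}$ otherwise. Proposition \ref{response} thus gives (\ref{asymptotics}) for $p$. This proves 1.

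The solutions in 2 are constructed cell by cell with Lemma \ref{degree}. The inputs are small enough at each step by Lemma \ref{apriori}.

For 3 we use Proposition \ref{unique} in the same induction. The cells in $S$ are given by smooth families, by the Hopf theorem. For $q\in P_S$ upstream of $p$, the number $\lambda^{\kappa_{d(q)}}$ is a power of $\eps=\lambda^{\kappa_{d(p)}}$, and of $\eps^3$ if $p$ is critical. So the input of $p$ has the required form, with $D\eta=h_p$. For critical $p$, regularity gives $\ell h_p\neq0$. The value of $X_p$ at $\eps=0$ follows from (\ref{asymptotics}).

The variational equation along $x^{S,\theta}$ is block triangular, so its multipliers are those of the individual cells. A cell outside $P_S$ sits at a hyperbolic equilibrium. A cell in $S$ is on the hyperbolic Hopf cycle, and contributes the multiplier $1$ once. The other cells are covered by Proposition \ref{unique}. The cycle is attracting only if $\re C<0$ and $B$ is stable. In that case $\re\alpha>0$, so any critical cell outside $P_S$ is unstable. This proves 4.

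To prove 5, suppose that $x(t)$ does not tend to $0$. Let $S$ consist of the cells that do not tend to $0$, while all cells upstream of them do. The $\omega$-limit set of a bounded orbit is compact, invariant and internally chain transitive \cite{Conley}. The inputs of $q\in S$ vanish on this set. Its projection to cell $q$ therefore has the same three properties for the equation with zero input, and it is not $\{0\}$. By Lemma \ref{apriori} and the Hopf theorem, $q$ is critical and the projection is the cycle. So $S$ is a seed set, and all cells outside $P_S$ tend to $0$.

The cells in $S\cup(P\setminus P_S)$ form an autonomous system, in which our solution tends to the torus $\Gamma_\lambda(\T)^S\times\{0\}$. This torus consists of periodic orbits, and by the above count of multipliers it is normally hyperbolic. An orbit that tends to a compact normally hyperbolic invariant manifold is asymptotic to a single orbit on it \cite[Theorem 4.1]{HPS}. This gives $\theta$. Finally, let $T=2\pi/\omega(\lambda)$. The translates $x(\cdot+kT)$ are precompact for locally uniform convergence, and each of their limits as $k\to\infty$ is a small solution of type $(S,\theta)$. In the situation of 3, they thus converge to $x^{S,\theta}$.
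\end{proof}

Theorem \ref{mainthm} follows from parts 1 and 3, together with Remark \ref{opendense}. When all seed sets are singletons, there need be no exceptional phases at all:

\begin{corollary}\label{chaincor}
Assume {\rm H1--H3}. Suppose that any two critical cells are joined by a path, and that every seed set has a regular phase. Then for small $\lambda>0$, each critical cell is the seed of exactly one small periodic orbit, and there are no other small periodic orbits apart from the origin. These orbits are hyperbolic, with amplitudes $\sim\lambda^{\kappa_{d(p)}}$. Every solution that stays near the origin for $t\ge0$ converges to the origin or to one of them.

In particular, this holds for the chain {\rm (\ref{chain})} with $L=\{0\}$ and $\beta_1\neq0$, for cells of any dimension.
\end{corollary}
\begin{proof}
By Theorem \ref{generic} we can take $\Theta=\T$ in Theorem \ref{mainthm2}. Changing $\theta$ then amounts to a translation in time. The last statement follows from Example \ref{chainex}.
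\end{proof}

\begin{remark}
Only one seed set can give stable solutions, namely the set $S^*$ of critical cells with no critical cell upstream. Suppose that $\re C<0$, and consider the subsystem formed by a cell $q\in S^*$ and the cells upstream of it. Its origin is hyperbolic and unstable for small $\lambda>0$, so the stable manifold has measure zero. Apart from a null set of initial conditions, the seed set in part 5 is therefore $S^*$. If $S^*$ is a single cell with a regular phase, almost all solutions that stay near the origin thus converge to the same amplified periodic orbit.
\end{remark}

\section{An incoherent network}\label{sec:five}
We return to network (\ref{five}), with $L=\{0\}$ and $S=\{1\}$. Cell $2$ is inverting, and both $1\to3$ and $1\to2\to3$ are maximal paths, so $S$ is not coherent. Put $u:=(i\omega_0-A-\fa_1)^{-1}\fa_2v$. From $\ell(i\omega_0-A)=0$ we get $\ell\fa_1=-\ell(i\omega_0-A-\fa_1)$, and hence
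\begin{equation}\label{cancel}
\ell\fa_1u+\ell\fa_2v=0.
\end{equation}
The two paths cancel, and $u_3\equiv0$ for every $f$. This reflects the invariance of the synchrony space $\{x_2=x_3\}$. The next theorem describes what happens instead of the predicted amplification. In it, ``open'' refers to the topology of $3$-jets at $(0;0)$ on the set of $f$ that satisfy H1--H3.

\begin{theorem}\label{counter}
Consider {\rm (\ref{five})} under {\rm H1--H3}, with $L=\{0\}$ and $\lambda>0$ small.
\begin{itemize}
\item[1.] For every $f$, all small solutions have $x_1,x_2,x_3=\OO(\lambda^{\frac12})$ and $x_4=\OO(\lambda^{\frac16})$.
\item[2.] Let $V=\C$. For a nonempty open set of $f$, every small solution with $x_1$ on the Hopf cycle has $x_2=x_3=x_4$, and hence $x_4=\OO(\lambda^{\frac12})$.
\item[3.] Let $V=\C$. For another nonempty open set of $f$, the equations for $x_0,\ldots,x_3$ have an attracting invariant $2$-torus. On it, $x_1$ runs through the Hopf cycle, but no solution has period $2\pi/\omega(\lambda)$. Each solution on the torus extends to a small solution of {\rm (\ref{five})}, and every such extension satisfies $K^{-1}\lambda^{\frac16}\le|x_4(t)|\le K\lambda^{\frac16}$.
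\end{itemize}
\end{theorem}
\begin{proof}
Small solutions have $x_0\equiv0$. We set $x_0=0$ and first consider cells $1$, $2$ and $3$. At $\lambda=0$, their center subspace is parametrized by $z=(z_1,z_2)\in\C^2$ through
\begin{equation}\label{center}
x_1=2\re(z_1v),\qquad x_2=2\re(z_1u),\qquad x_3=2\re(z_1u+z_2v).
\end{equation}
The linear flow on it is multiplication by $e^{i\omega_0t}$. All small solutions lie on a center manifold \cite{Kuz}, which we write as a graph over $(\ell x_1,\ell(x_3-x_2))$. After the nonresonant terms are removed, the flow on it is
\begin{equation}\label{reduced}
\dot z=i\omega_0z+\lambda Nz+G(z)+\OO(|z|^4+\lambda|z|^2+\lambda^2|z|),
\end{equation}
where $N$ is complex linear, $G$ is cubic and $G(e^{is}z)=e^{is}G(z)$. The Taylor coefficients of the graph are uniquely determined by a recursion, and the normalization divides each nonresonant monomial by a nonzero multiple of $i\omega_0$. So $N$ and $G$ depend continuously on the $3$-jet of $f$. Both steps also preserve the facts that cell $1$ is autonomous, and that cell $3$ has zero input on the invariant space $\{x_1=x_2=0\}$. Therefore
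$$G_1(z)=C|z_1|^2z_1,\qquad G_2(0,z_2)=C|z_2|^2z_2.$$
For a small solution with $M:=\|z_1\|+\|z_2\|$, the argument of Lemma \ref{apriori} now gives
$$\|z_1\|^3\le K(\lambda M+M^4),\qquad\|z_2\|^3\le K(\lambda M+M^4+\|z_1\|M^2).$$
By Young's inequality, $M^3\le K(\lambda M+M^4)$, so that $M=\OO(\lambda^{\frac12})$. Applying Lemma \ref{apriori} to cell $4$ completes the proof of 1.

For 2 and 3 we perturb the response functions
$$f_c:=(i+\lambda-|X_0|^2+c|X_2|^2)X_0-X_1,\qquad c=-2\ \mbox{ or }\ c=i.$$
They satisfy H1--H3, with $\omega_0=\alpha=1$ and $C=\beta_1=-1$, and their noncritical blocks are stable. The space $\{x_2=0\}$ is a center manifold, with coordinates $z=(x_1,x_3)$. For any $f$, the substitution $z=\lambda^{\frac12}e^{i\omega_0t}Z$, $\tau=\lambda t$ turns (\ref{reduced}) into
$$\frac{dZ}{d\tau}=NZ+G(Z)+\OO(\lambda^{\frac12}),$$
where the estimate holds on bounded sets, also for the $Z$-derivative. For $f=f_c$, this equation is exactly
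\begin{equation}\label{model}
\frac{dZ_1}{d\tau}=(1-|Z_1|^2)Z_1,\qquad\frac{dZ_2}{d\tau}=(1-|Z_2|^2+c|Z_1|^2)Z_2.
\end{equation}
Let $\Phi_\lambda$ be the flow of (\ref{reduced}) over time $\frac{2\pi}{\omega_0}\lfloor\lambda^{-1}\rfloor$, in the variable $\lambda^{-\frac12}z$. By taking first $f$ close to $f_c$ and then $\lambda$ small, we make $\Phi_\lambda$ as $C^1$-close as we like to the time-$2\pi$ map of (\ref{model}), on a given compact set.

Equations (\ref{model}) have a normally hyperbolic attracting manifold: the circle $\{|Z_1|=1,Z_2=0\}$ if $c=-2$, and the torus $\{|Z_1|=|Z_2|=1\}$ if $c=i$. By \cite[Theorem 4.1]{HPS}, it has a neighborhood $\mathcal U$ such that every $C^1$-close map has a nearby attracting invariant manifold, diffeomorphic to it, that contains all orbits staying in $\mathcal U$. Let $\mathcal M_\lambda$ be this manifold for $\Phi_\lambda$. The flow of (\ref{reduced}) commutes with $\Phi_\lambda$ and keeps $\mathcal M_\lambda$ inside $\mathcal U$ for short times, so it leaves $\mathcal M_\lambda$ invariant.

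Let $c=-2$, and take a small solution with $x_1$ on the Hopf cycle. By 1 it has $Z=\OO(1)$, and $|Z_1|=r+o(1)$ with $r$ close to $1$. Hence
$$\tfrac{d}{d\tau}|Z_2|^2\le-|Z_2|^2-|Z_2|^4+\rho,$$
where $\rho>0$ is as small as we like for $f$ close to $f_{-2}$ and $\lambda$ small. Being bounded on $\R$, the solution has $|Z_2|^2\le\rho$. It thus stays in $\mathcal U$, and lies on the circle $\mathcal M_\lambda$. On the other hand, a periodic solution of this kind is obtained by applying part 2 of Theorem \ref{mainthm2} to cells $0,1,2$ and putting $x_3:=x_2$. Its orbit must be the whole circle. So all these solutions have $x_3=x_2$. But then $x_4$ solves the same equation as $x_3$, and the same argument gives $x_4=x_2$. This proves 2.

Now let $c=i$. The torus $\mathcal M_\lambda$ is attracting for cells $0,\ldots,3$, because the noncritical blocks are stable. Its solutions are small and keep $x_1$ away from $0$, so $x_1$ is on the Hopf cycle. On $\mathcal M_\lambda$, the derivative $\frac d{d\tau}\arg(Z_2/Z_1)$ is close to $1$. In a time $2\pi/\omega(\lambda)$, the argument of $z_2/z_1$ thus changes by a nonzero amount of order $\lambda$, and no solution has this period.

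Since $\re C<0$ and $V=\C$, equation (\ref{nfforced}) shows that a small disc is forward invariant for cell $4$. Starting in this disc at times tending to $-\infty$ and passing to a limit, we extend each solution on the torus to a small solution of (\ref{five}). By (\ref{center}), the input $(x_3,x_1)$ of cell $4$ is $\lambda^{\frac12}(2\re\eta+o(1))$, where
$$\eta=e^{i\omega_0t}(Z_1u+Z_2v,\;Z_1v).$$
This is almost harmonic, because $\dot Z=\OO(\lambda)$. By (\ref{cancel}) we have $\ell D\eta=\beta_1e^{i\omega_0t}Z_2$, which has modulus close to $1$. Proposition \ref{response}, with $\eps=\lambda^{\frac16}$, gives the two bounds on $|x_4|$.
\end{proof}

\begin{remark}
Where $u_p$ vanishes, formula (\ref{asymptotics}) says only that $x_p=o(\lambda^{\kappa_{d(p)}})$, and we do not determine the true size of $x_p$ in general. Theorem \ref{counter} shows that this size can depend on nonlinear terms of $f$ that H1--H3 do not involve: the functions $f_{-2}$ and $f_i$ have the same linear part and the same $g$.
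\end{remark}

\begin{thebibliography}{99}
\bibitem{ACPQS} A.~Ahmed, M.~Cameron, A.~Palacios, H.~Qi and S.~Sahoo, {\it Effects of heterogeneity in two-cell feedforward networks}, arXiv:2602.12434 (2026).
\bibitem{Conley} C.~Conley, {\it Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.
\bibitem{EG} T.~Elmhirst and M.~Golubitsky, {\it Nilpotent Hopf bifurcations in coupled cell systems}, SIAM J. Appl. Dyn. Syst. {\bf 5} (2006).
\bibitem{GNS} M.~Golubitsky, M.~Nicol and I.~Stewart, {\it Some curious phenomena in coupled cell networks}, J. Nonlinear Sci. {\bf 14} (2004).
\bibitem{GP} M.~Golubitsky and C.~Postlethwaite, {\it Feed-forward networks, center manifolds, and forcing}, Discrete Contin. Dyn. Syst. {\bf 32} (2012).
\bibitem{GSch} M.~Golubitsky and D.~G.~Schaeffer, {\it Singularities and groups in bifurcation theory, Vol. I}, Springer, 1985.
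\bibitem{GS} M.~Golubitsky and I.~Stewart, {\it Nonlinear dynamics of networks: the groupoid formalism}, Bull. Amer. Math. Soc. {\bf 43} (2006).
\bibitem{GNR} S.~von der Gracht, E.~Nijholt and B.~Rink, {\it Amplified steady state bifurcations in feedforward networks}, Nonlinearity {\bf 35} (2022), arXiv:2105.02547.
\bibitem{GNR2} S.~von der Gracht, E.~Nijholt and B.~Rink, {\it Homogeneous coupled cell systems with high-dimensional internal dynamics}, arXiv:2510.06740 (2025).
\bibitem{HPS} M.~W.~Hirsch, C.~C.~Pugh and M.~Shub, {\it Invariant manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.
\bibitem{Kuz} Yu.~A.~Kuznetsov, {\it Elements of applied bifurcation theory}, third edition, Springer, 2004.
\bibitem{LP} T.~Levasseur and A.~Palacios, {\it Asymptotic analysis of bifurcations in feedforward networks}, Internat. J. Bifur. Chaos {\bf 31} (2021).
\bibitem{MA} S.~Mangan and U.~Alon, {\it Structure and function of the feed-forward loop network motif}, Proc. Natl. Acad. Sci. USA {\bf 100} (2003).
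\bibitem{RS} B.~Rink and J.~Sanders, {\it Amplified Hopf bifurcations in feed-forward networks}, SIAM J. Appl. Dyn. Syst. {\bf 12} (2013), arXiv:1211.4725.
\bibitem{ZG} Y.~Zhang and M.~Golubitsky, {\it Periodically forced Hopf bifurcation}, SIAM J. Appl. Dyn. Syst. {\bf 10} (2011).
\end{thebibliography}
\end{document}
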